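\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HFz}{\widehat{HF}_{\mathbb{Z}_2}}

\begin{document}

\title[Equivariant Heegaard Floer cohomology and general position]
{$\mathbb{Z}_2$-equivariant Heegaard Floer cohomology of knots as a strong
Heegaard invariant, by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang proved that the $\Z$-equivariant Heegaard Floer cohomology
$\HFz(\Sigma(K))$ of a knot $K$ in $S^3$ can be computed from bridge diagrams
of any genus, that it is a strong Heegaard invariant, and that the resulting
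functor agrees with the one defined by bridge diagrams on a sphere. We give a
simpler proof. A single formula gives an isomorphism whenever a Heegaard
handlebody is enlarged, and these isomorphisms have no monodromy because graphs
in a $3$-manifold are generically disjoint.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,z)$ be a based knot in $S^3$. A bridge diagram of $K$ on a sphere lifts
to a Heegaard diagram of the branched double cover $\Sigma(K)$ which is preserved
by the covering involution. Hendricks, Lipshitz, and Sarkar \cite{HLS} applied
their equivariant Floer theory to this diagram and obtained an
$\F[\theta]$-module $\HFz(\Sigma(K))$, whose isomorphism class is an invariant of
$K$. Kang \cite[Theorem 6.9]{K1} promoted it to a functor $\HFz^{bridge}$ on the
category $\mathrm{Knot}_*$ of based knots. Here, as in \cite{JTZ}, knots are
oriented, and the morphisms are the diffeomorphisms of $S^3$ which match the
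based knots and preserve both orientations.

One then asks whether the sphere may be replaced by any Heegaard surface. Kang
answered this in \cite{K2} with the following two theorems.

\begin{thm}\label{thm:A}
For every weakly admissible extended bridge diagram $\mathcal E$ of a knot $K$ in
$S^3$, of any genus and with any number of arcs,
$\HFz(\mathcal E)\simeq\HFz(\Sigma(K))$.
\end{thm}

\begin{thm}\label{thm:B}
As a function of knot Heegaard diagrams, $\HFz$ is a strong Heegaard invariant in
the sense of Juh\'asz, Thurston, and Zemke \cite{JTZ}. The functor
$\HFz^{knot}:\mathrm{Knot}_*\to\mathrm{Mod}_{\F[\theta]}$ which it determines is
naturally isomorphic to $\HFz^{bridge}$.
\end{thm}

The original proofs classify the moves between extended bridge diagrams, use
two-parameter families to reduce to the naturality theorem in genus zero, and
treat one-bridge diagrams by an equivariant Sarkar--Wang algorithm. We will
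construct the canonical isomorphisms first and read off the axioms afterwards.

In section 2, we will see that $\HFz(\mathcal E)$ depends only on the two
handlebodies underlying $\mathcal E$. We call such a pair a splitting, name it by
its first handlebody $U$, and write $H(U)$ for the module. In section 3, we
associate an isomorphism to any enlargement of $U$ by further handlebodies, which
we call arms. Two disjoint arms can be compared by attaching both of them, and
any finite number of arms can be shrunk until they are disjoint. In section 4, we
turn this observation into the following theorem.

\begin{thm}\label{thm:C}
There are isomorphisms $\Psi(U,U'):H(U)\to H(U')$, one for each pair of
splittings of a based knot $(K,z)$, with the following properties.
\begin{enumerate}
\item $\Psi(U',U'')\Psi(U,U')=\Psi(U,U'')$, and $\Psi$ commutes with the maps
induced by morphisms of $\mathrm{Knot}_*$.
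\item If a diffeomorphism $f$ of $(S^3,K,z)$ is isotopic to the identity, or is
supported in a ball disjoint from $K$, then $\Psi(U,fU)=f_*$.
\item If $U'$ is a stabilization of $U$ of type I, then $\Psi(U,U')$ is the
stabilization map.
\end{enumerate}
\end{thm}

Finally, in section 5, we deduce Theorems \ref{thm:A} and \ref{thm:B}. The
naturality theorems of \cite{JTZ} and \cite{K1} are needed only to define the two
functors being compared, and no result of \cite{K2} is used. We do not revisit
the applications given in \cite{K2}.

Several ingredients have precedents. The map of section 3 is a $1$-handle map
followed by a triangle map. Such composites describe cancelling handles in the
work of Ozsv\'ath and Szab\'o \cite{OS3}, bridge stabilizations in \cite{HLS,K1},
and the passage to a doubled diagram in the work of Zemke \cite{Ze}. Uniqueness
of top generators is used as in \cite{OS3,JTZ}. Making spines disjoint is a
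familiar step in proofs of the Reidemeister--Singer theorem, such as Zupan's
\cite{Zu} for bridge splittings, and we handle isotopies by the usual
fragmentation trick. The proofs of naturality that we know, including the recent
one by Guth and Manolescu \cite{GM} for the real theory, go through two-parameter
families. Our contribution is to replace these families by general position.

\section{Equivariant Heegaard Floer cohomology of splittings}

\begin{defn}
Properly embedded arcs in a handlebody are \emph{trivial} if they have disjoint
bridge disks. A \emph{splitting} of $(K,z)$ is a Heegaard splitting
$S^3=U\cup_\Sigma V$ such that $K$ is transverse to $\Sigma$, meets $U$ and $V$
in trivial arcs, and enters $U$ at $z$.
\end{defn}

An \emph{extended bridge diagram} is the trace on $\Sigma$ of a complete set of
disjoint meridian disks and bridge disks for each side of a splitting. A knot
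Heegaard diagram is the case $|K\cap\Sigma|=2$, with the bridge disks forgotten.
We write tildes for preimages in $\Sigma(K)$, and $\sigma$ for the covering
involution. If we discard the two bridge disks at $z$, the other disks lift to
invariant cut systems of $\tilde U$ and $\tilde V$. The module
$\HFz(\mathcal E)$ is the equivariant Floer cohomology of the lifted diagram,
based at $z$. A stabilization has \emph{type I} if it raises the genus of
$\Sigma$, and \emph{type II} if it perturbs $\Sigma$ so as to add a bridge on
each side. We round corners without comment.

More generally, let $S$ be a branched double cover of a surface with boundary. A
closed surface is treated by deleting a small disk about $z$. A \emph{system} is
a collection of disjoint curves in $S$, lifted from closed curves and from arcs
between branch points, such that each complementary region meets $\partial S$.
Two systems are \emph{equivalent} if they are related by isotopies and
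handleslides, which need not be equivariant. Systems defining the same pointed
handlebody or sutured compression body are equivalent \cite{OS1,JTZ}.

All multi-diagrams are taken weakly admissible, and a repeated curve stands for a
small Hamiltonian translate. Admissibility is arranged by winding the closed
curves downstairs. Indeed, if $D\ge0$ is a periodic domain upstairs, then no
lifted arc occurs in $\partial(D+\sigma D)$, since $\sigma$ reverses its
orientation, and so $D+\sigma D$ descends to a periodic domain downstairs.

\subsection*{The ordinary theory}
Let $C(\alpha,\beta)$ be the hat, or sutured, Floer cochain complex of two
systems over $\F$, and let $h(\alpha,\beta)$ be its cohomology. Triangles give an
associative product $h(\alpha,\beta)\otimes h(\beta,\gamma)\to h(\alpha,\gamma)$.
As we use cohomological degrees, the usual top generator has the lowest degree.
We use the following standard facts.
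\begin{itemize}
\item[(F1)] The dimension of $h(\alpha,\beta)$ depends only on the $3$-manifold
\cite{OS1}.
\item[(F2)] If $\beta,\beta'$ are equivalent systems of $k$ curves, then
$h(\beta,\beta')\simeq H^*(T^k)$, in one torsion $\mathrm{Spin}^c$ structure.
Multiplication by the top generator is an isomorphism, and is the identity if
$\beta'=\beta$ \cite{OS1,JTZ}.
\item[(F3)] Classes $\zeta\in H_1(S)$ act by operators $a_\zeta$ with
$a_\zeta(x\cdot y)=a_\zeta(x)\cdot y$. For $Y=\#^g S^1\times S^2$, the group
$h$ lies in the torsion $\mathrm{Spin}^c$ structure and is freely generated over
$\Lambda^*H_1(Y;\F)$ by the top generator \cite{OS3},
\cite[Proposition 6.1]{OS4}.
\item[(F4)] The tautological pairing of $h(\alpha,\beta)$ with $h(\beta,\alpha)$
is perfect. By the cyclic symmetry of triangles,
$\langle x\cdot y,u\rangle=\langle x,y\cdot u\rangle$.
\item[(F5)] Suppose that all curves lie in disjoint subsurfaces $S_1,S_2$ whose
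boundary circles can be joined to $\partial S$ without crossing a curve. Then all
polygons lie in $\mathrm{Sym}(S_1)\times\mathrm{Sym}(S_2)$. Hence, for split
data, complexes, products and pairings are tensor products
\cite[Proposition 6.1]{OS2}.
\end{itemize}

\subsection*{The equivariant theory}
For each pair of systems, fix a regular Floer datum, consisting of almost complex
structures and a small Hamiltonian term. It need not be invariant. A
\emph{labelled datum} with $r$ inputs is a possibly broken perturbation datum on
a polygon, together with $g_1,\dots,g_r\in\Z$. It is asymptotic to the fixed
Floer datum at the output, and to $g_i$ times the fixed datum at the $i$th input.
The space of labelled data has one weakly contractible component for each
$(g_1,\dots,g_r)$. A generic chain in this space defines a multilinear map: apply
$g_i$ to the $i$th input and count rigid solutions. This assignment respects
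boundaries and takes gluing to composition. These are the usual properties of
parametrized moduli spaces, as used in \cite[Section 3]{HLS}.

Choose $(n-1)$-chains $\kappa_n$ of labelled strip data, for $n\ge1$, with
$[\kappa_1]=1+\sigma$ and $\partial\kappa_n=\sum_{0<i<n}\kappa_i\kappa_{n-i}$.
If $d$ is the Floer differential, put
\[
H(\alpha,\beta)=H^*\Bigl(C(\alpha,\beta)[[\theta]],\ d+\sum_{n\ge1}\theta^n\kappa_n\Bigr).
\]
A homotopy coherent diagram as in \cite{HLS} supplies such chains, and then this
is the equivariant complex defined there; see \cite[Section 3]{K1} for the
formula. On torsion $\mathrm{Spin}^c$ summands the complex is relatively graded,
with $\deg\theta=1$. The $\F[\theta]$-module $\HFz(\mathcal E)$ consists of the
finite sums of homogeneous classes. Our isomorphisms will be homogeneous on each
summand, so the use of power series is harmless.

Products are obtained by acyclic models. Let $P$ be the periodic free resolution
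of $\F$ over $\F[\Z]$, so that $\mathrm{Hom}_{\Z}(P,M)=M[[\theta]]$ for a complex
$M$ with an involution. An equivariant chain map $m:P\to P^{\otimes r}$, of any
degree, defines an $r$-linear operation on such complexes. Its coefficients lie
in $\F[\Z^r]$, which is $H_0$ of the space of labelled data. A \emph{lift} of $m$
is a family of chains $\mu_j^{i_1\dots i_r}$ of labelled data, of dimension
$j-\sum i_k-\deg m$, which gives the coefficient of $\theta^j$ in the output on
$x_1\theta^{i_1},\dots,x_r\theta^{i_r}$. We require that its $0$-dimensional
members represent the coefficients of $m$, and that the chain map equation hold
as an identity between chains of data.

\begin{lem}\label{lem:lift}
Lifts exist, and lifts of homotopic maps are homotopic.
\end{lem}

\begin{proof}
The chain map equation prescribes the boundary of each $n$-dimensional member as
a finite sum of members of lower dimension, glued to the chains $\kappa_i$. We
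induct on $n$. For $n=1$ the prescribed boundary vanishes in $H_0$, because $m$
is a chain map. For $n>1$ it is a cycle by the earlier equations, and it bounds
because the components are weakly contractible. The same induction, started from
a homotopy between the two maps $P\to P^{\otimes r}$, gives a homotopy between
their lifts.
\end{proof}

\begin{prop}\label{prop:package}
The module $H(\alpha,\beta)$ is canonically independent of the auxiliary choices,
and $\sigma$ acts on it as the identity. Moreover:
\begin{enumerate}
\item There is an associative $\theta$-bilinear product
$H(\alpha,\beta)\otimes H(\beta,\gamma)\to H(\alpha,\gamma)$, which reduces to
the ordinary product at $\theta=0$.
\item In the situation of (F5), with $S_1,S_2$ invariant, there is an associative
and symmetric $\theta$-bilinear external product $\times$, which reduces to the
tensor product, and $(x\times e)\cdot(y\times f)=(x\cdot y)\times(e\cdot f)$.
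\item A map composed of products with fixed classes is an isomorphism if its
reduction to $h$ is one.
\item Write $[\beta]$ for the span of $\beta$ in $H_1(S)$. If
$[\beta]=([\beta]\cap[\alpha])+([\beta]\cap[\gamma])$, then the product in (1) is
homogeneous on torsion $\mathrm{Spin}^c$ summands.
\end{enumerate}
All of this is preserved by equivariant diffeomorphisms.
\end{prop}

\begin{proof}
Since $P$ is free and $P^{\otimes r}$ is a resolution of $\F$, the homotopy class
of $m$ is determined by its class in $H^*(\Z;\F)=\F[\theta]$. Lift the class $1$.
Strips give the maps which change the auxiliary choices, and triangles give the
product. Strips in $\mathrm{Sym}(S_1)\times\mathrm{Sym}(S_2)$, with split input
end and one label for each factor, give $\times$. In each identity asserted, the
two sides lift maps of the same class, $1$ or $\theta$, to the same space of
data; for associativity in (1) this is the space of data on quadrilaterals. So
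the identities follow from Lemma \ref{lem:lift}.

A map as in (3) preserves the complete $\theta$-adic filtration. On each graded
piece it is its reduction, up to the action of $\sigma$, which proves (3). The
hypothesis of (4) makes every triply periodic domain a sum of doubly periodic
ones. These have index zero in torsion $\mathrm{Spin}^c$ structures, so the index
of a triangle is determined by the degrees of its corners.
\end{proof}

\subsection*{Top classes}
Call $(\alpha,\beta)$ \emph{simple} if $h(\alpha,\beta)$ lies in one torsion
$\mathrm{Spin}^c$ structure and has dimension one in its lowest degree, which we
take to be zero. Examples are pairs of equivalent systems, diagrams of
$\#^gS^1\times S^2$, and unions of simple pairs as in (F5). The $\theta$-adic
spectral sequence of a simple pair starts from $h(\alpha,\beta)[[\theta]]$. The
top generator is the only nonzero class of degree at most zero there. It
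survives, since $1+\sigma$ kills it and the higher differentials have zero
target. Hence $H(\alpha,\beta)$ has a unique nonzero homogeneous class of lowest
degree, and this class reduces to the top generator. We call it the \emph{top
class} $\Theta=\Theta(\alpha,\beta)$, and put $1_\alpha=\Theta(\alpha,\alpha)$.

By uniqueness, \emph{homogeneous isomorphisms and external products take top
classes to top classes}. If $\beta,\beta'$ are equivalent, then multiplication by
$\Theta(\beta,\beta')$ on either side is a homogeneous isomorphism, by (F2) and
Proposition \ref{prop:package}(3),(4). So
$\Theta(\beta,\beta')\cdot\Theta(\beta',\beta'')=\Theta(\beta,\beta'')$. In
particular $1_\beta$ is an idempotent which acts invertibly, so it acts as the
identity.

\begin{defn}
The maps $x\mapsto\Theta(\alpha',\alpha)\cdot x\cdot\Theta(\beta,\beta')$ identify
the modules of all diagrams of a splitting $U$ in a transitive way. (As in
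\cite{JTZ}, two diagrams which are not jointly admissible are compared through a
third one, wound sufficiently.) We denote the resulting module by $H(U)$.
\end{defn}

\begin{rem*}
These identifications are the isotopy and handleslide maps of \cite{HLS,K1,K2}.
The handleslide map there counts triangles with an invariant top cycle at one
corner. It is a lift of the class $1$, so it is multiplication by $\Theta$, by
Lemma \ref{lem:lift}. The isotopy map $k$ is a homogeneous continuation
isomorphism and commutes with products by the same lemma, so
$k(x)=k(1_\alpha)\cdot x=\Theta\cdot x$.
\end{rem*}

A diffeomorphism of splittings has two lifts to the cover, which differ by
$\sigma$. It therefore induces a well-defined map $f_*$, which depends only on
its restriction to $\Sigma$.

\begin{prop}\label{prop:cont}
If $f_t$ is an isotopy of $(\Sigma,\Sigma\cap K)$ with $f_0=\mathrm{id}$, then
$(f_1)_*$ is the identity of $H(U)$.
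\end{prop}

\begin{proof}
Let $x\in H(\alpha,\beta)$. For $t$ near $t_0$, the class of $(f_t)_*x$ in $H(U)$
is represented by $\Theta\cdot(f_t)_*x\cdot\Theta\in H(\alpha',\beta')$, for one
fixed diagram $(\alpha',\beta')$. Use data which vary smoothly with $t$, and
which on the pair $f_t(\alpha,\beta)$ are transported by $f_t$. Modulo
$\theta^n$, this class is determined by finitely many regular zero-dimensional
moduli spaces, and their counts do not change under a small deformation. So the
class is locally constant modulo every $\theta^n$, and hence constant.
\end{proof}

Finally, let $U'$ be obtained from $U$ by a stabilization of type I, in a ball
which misses $K$ and meets $\Sigma$ in a disk $D$. A \emph{tether} is an arc
$\tau\subset\Sigma$ from $D$ to $z$ which misses the other points of $K$. Choose
curves missing $D\cup\tau$. The two new curves lift to a simple pair
$(\alpha_0,\beta_0)$ with a single Floer generator $c$, and the
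\emph{stabilization map} is the isomorphism
\[
s_\tau:H(U)\to H(U'),\qquad s_\tau(x)=x\times c .
\]
In other words, we stabilize next to $z$ and then move the new handle into place
by handleslides, which is the recipe of \cite{K2}.

\section{Attaching an arm induces an isomorphism}

\begin{defn}
Let $U\subset S^3$ be a handlebody which meets $K$ in trivial arcs, with
$z\in\partial U$. An \emph{arm} on $U$ is a finite disjoint union $A$ of
handlebodies, each of which meets $K$ in a possibly empty set of trivial arcs,
and meets $U$ in a single disk of $\partial U\setminus K$, called its
\emph{foot}. The arm is \emph{complete} if $U\cup A$ is a splitting. A \emph{base
disk} for $A$ is a disk $\Delta\subset\partial U$ which contains the feet, is a
neighborhood of $z$, and meets $K$ only at $z$.
\end{defn}

Suppose that $U\cup_\Sigma V$ is a splitting, and that $A$ is a complete arm on
$U$ with base disk $\Delta$. Write $U'\cup_{\Sigma'}V'$ for the new splitting,
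where $U'=U\cup A$. Choose the following systems:
\begin{itemize}
\item cut systems $\alpha,\beta$ of $\tilde U,\tilde V$ which miss $\tilde\Delta$;
\item the system $\gamma$ lifted from a complete set of meridian disks and bridge
disks of $A$ which miss the feet;
\item a cut system $\beta'$ of $\tilde V'$.
\end{itemize}
Then $\alpha\cup\gamma$ is a cut system of $\tilde U'$. Since $\tilde\Delta$ is
free of curves, (F5) applies to the preimages of $\Sigma\setminus\Delta$ and
$\Sigma'\cap A$. Attaching $2$-handles to $\tilde V'$ along $\gamma$ gives back
$\tilde V$. Thus $(\beta\cup\gamma,\beta')$ is a diagram of the double of
$\tilde V$, which is $\#^gS^1\times S^2$ with $g$ the genus of $\tilde\Sigma$.
Define
\begin{equation}\label{eq:F}
F_A:H(\alpha,\beta)\to H(\alpha\cup\gamma,\beta'),\qquad
F_A(x)=(x\times1_\gamma)\cdot\Theta(\beta\cup\gamma,\beta').
\end{equation}
Replacing any of the four systems by an equivalent one amounts to multiplying by
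top classes, and these preserve top classes. So, by Proposition
\ref{prop:package}(1),(2), we get a map $H(U)\to H(U')$ which depends only on $A$
and $\Delta$ and commutes with diffeomorphisms. Note that (\ref{eq:F}) makes
sense for any cut system $\alpha$ on $\tilde\Sigma$ which misses $\tilde\Delta$,
whether or not it bounds in $\tilde U$.

\begin{lem}\label{lem:iso}
For every such $\alpha$, the map $F_A$ is a homogeneous isomorphism.
\end{lem}

\begin{proof}
Each curve of $\beta$ bounds in $\tilde V$, so its class lies in
$[\beta']+[\gamma]$. Also $[\gamma]\subset[\alpha\cup\gamma]$. Therefore
Proposition \ref{prop:package}(4) applies to
$(\alpha\cup\gamma,\beta\cup\gamma,\beta')$, and $F_A$ is homogeneous. By
Proposition \ref{prop:package}(3), it remains to show that the reduction of $F_A$
is bijective, so we now work in $h$. The diagrams $(\alpha,\beta)$ and
$(\alpha\cup\gamma,\beta')$ represent the same $3$-manifold. By (F1), it is
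enough to prove injectivity.

Let $\zeta_1,\dots,\zeta_g\subset\tilde\Sigma\setminus\tilde\Delta$ be curves dual
to $\beta$. By (F3), $\omega=a_{\zeta_1}\cdots a_{\zeta_g}1_\beta$ generates the
highest degree of $h(\beta,\beta)$. The $\zeta_i$ also form a basis for $H_1$ of
the double of $\tilde V$. So, with $\Theta=\Theta(\beta\cup\gamma,\beta')$, (F3)
gives
\[
(\omega\times1_\gamma)\cdot\Theta=a_{\zeta_1}\cdots a_{\zeta_g}\Theta\ne0 .
\]
By (F4), there is $y\in h(\beta',\beta\cup\gamma)$ with
$\langle\omega\times1_\gamma,\Theta\cdot y\rangle=1$. Using (F5), define
$\pi(u\times e)=\langle1_\gamma,e\rangle u$, and put
$r=\pi(\Theta\cdot y)\in h(\beta,\beta)$. Then $\langle\omega,r\rangle=1$. As
$\omega$ pairs nontrivially only with degree zero, $r$ is $1_\beta$ plus terms of
positive degree, and so $r$ is invertible. For every $x\in h(\alpha,\beta)$,
\[
\pi\bigl(F_A(x)\cdot y\bigr)=\pi\bigl((x\times1_\gamma)\cdot(\Theta\cdot y)\bigr)=x\cdot r .
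\]
Therefore $F_A$ is injective.
\end{proof}

\begin{lem}\label{lem:comp}
Let $A_1,A_2$ be disjoint arms on a splitting $U$, with $A_1$ and $A_1\cup A_2$
complete. Use one base disk $\Delta$ for $A_1$ and $A_1\cup A_2$, and a base disk
contained in $\Delta$ for the arm $A_2$ on $U\cup A_1$. Then
$F_{A_1\cup A_2}=F_{A_2}F_{A_1}$.
\end{lem}

\begin{proof}
Let $\gamma_i$ be the system of $A_i$, and let $\Theta_1,\Theta_2,\Theta_{12}$ be
the top classes in the definitions of the three maps. Then
\[
F_{A_2}F_{A_1}(x)
=\Bigl(\bigl((x\times1_{\gamma_1})\cdot\Theta_1\bigr)\times1_{\gamma_2}\Bigr)\cdot\Theta_2
=(x\times1_{\gamma_1\cup\gamma_2})\cdot F_{A_2}(\Theta_1),
\]
where the last $F_{A_2}$ is formed with $\beta\cup\gamma_1$ in the role of
$\alpha$. By Lemma \ref{lem:iso} it is a homogeneous isomorphism, so it takes
$\Theta_1$ to $\Theta_{12}$.
\end{proof}

Exchanging the two handlebodies and reversing the order of products, we get in
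the same way an isomorphism for each complete arm on $V$.

\section{Naturality by general position}

Fix a small ball $B$, with $z\in\partial B$, which meets $K$ in a trivial arc
starting at $z$. Fix a circle $\ell\subset\partial B$ separating the ends of this
arc, and let $R\subset\partial B$ be the disk which is bounded by $\ell$ and
contains $z$. In this section, arms are arms on $B$ each of whose feet crosses
$\ell$ in a single arc, unless we say otherwise. A \emph{$B$-isotopy} is an
isotopy of $(S^3,K,z)$ which starts at the identity and preserves $B$ and $\ell$.
We use the same word for its final map.

For a complete arm $A$, we write $H(A)$ for $H(B\cup A)$. If $E$ is an arm
disjoint from $A$, then $E$ is also an arm on $B\cup A$, with a preferred base
disk: the union of $\overline{R\setminus A}$ and the feet of $E$. So, if
$X=A\cup E$ is complete as well, we have an isomorphism $F_{A,X}:H(A)\to H(X)$.
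Lemma \ref{lem:comp} says that $F_{X,X'}F_{A,X}=F_{A,X'}$. Proposition
\ref{prop:cont} says that
\begin{equation}\label{eq:away}
\psi_*=\mathrm{id}\text{ on }H(A)\quad\text{for every $B$-isotopy $\psi$ supported away from $A$.}
\end{equation}

\begin{lem}\label{lem:complete}
For every arm $A$, there is an arm $E$ disjoint from $A$ such that $A\cup E$ is
complete.
\end{lem}

\begin{proof}
Let $W$ be the closure of $S^3\setminus(B\cup A)$. Split $W$ into a handlebody
and a compression body $C\supset\partial W$, with $K\cap W$ in bridge position.
This means that $K$ meets the handlebody in trivial arcs, and meets $C$ in
vertical and trivial arcs. Then $C$ is obtained from a collar of $\partial W$ by
attaching $1$-handles, and balls each containing one trivial arc, along disks
disjoint from $K$. Absorb the collar into $B\cup A$, and slide all the attaching
disks along the connected surface $\partial W\setminus K$ into one small disk on
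$\partial B$ which crosses $\ell$. A thickening of this disk, together with the
handles and balls, is the required arm.
\end{proof}

\begin{lem}\label{lem:thin}
Given arms $A_1,\dots,A_n$, there are $B$-isotopies $\psi_i$, supported in
arbitrarily small neighborhoods of $A_i$, such that the arms $\psi_iA_i$ are
pairwise disjoint.
\end{lem}

\begin{proof}
Each $A_i$ is a regular neighborhood of a graph which meets $\partial B$ in one
point of $\ell$ for each foot, and meets $K$ in one point for each trivial arc.
By general position, in $S^3$ and in the $1$-manifolds $\ell$ and $K$, small
$B$-isotopies make these graphs disjoint. Now shrink each arm towards its graph.
\end{proof}

For disjoint complete arms $A_0,A_1$, use Lemma \ref{lem:complete} to choose a
complete arm $X=A_0\sqcup A_1\sqcup E$, and put
\[
\Phi(A_0,A_1)=F_{A_1,X}^{-1}F_{A_0,X}:H(A_0)\to H(A_1).
\]

\begin{lem}\label{lem:indep}
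The map $\Phi(A_0,A_1)$ does not depend on $E$.
\end{lem}

\begin{proof}
Let $\psi$ be a $B$-isotopy supported away from $A_0\cup A_1$. By
(\ref{eq:away}), $F_{A_i,\psi X}=\psi_*F_{A_i,X}$, so $E$ and $\psi E$ give the
same map. By Lemma \ref{lem:thin}, we may therefore assume that two given choices
$E,E'$ are disjoint. Extend $A_0\cup A_1\cup E\cup E'$ to a complete arm $X''$.
By Lemma \ref{lem:comp}, both choices give $F_{A_1,X''}^{-1}F_{A_0,X''}$.
\end{proof}

\begin{prop}\label{prop:arms}
The maps $\Phi$ extend uniquely to a transitive system on all complete arms. Let
$f$ be a diffeomorphism of $(S^3,K)$ which is isotopic to the identity relative
to $B$, or is supported in a ball disjoint from $B\cup K$. Then
$\Phi(A,fA)=f_*$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:thin} to two copies of a complete arm $A$. Then
$\psi_1^{-1}\psi_2A$ is a complete arm disjoint from $A$. Given complete arms
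$A_0,A_1$, choose complete arms $A_i'$ disjoint from $A_i$ in this way, and use
Lemma \ref{lem:thin} to make $A_0'$ and $A_1'$ disjoint from each other. Thus any
two complete arms are joined by a chain $A_0,A_0',A_1',A_1$ in which consecutive
arms are disjoint.

We must show that the composite of the maps $\Phi$ around a closed chain
$A_0,A_1,\dots,A_n=A_0$ is the identity. If $\psi$ is a $B$-isotopy supported
away from $A_{i-1}\cup A_{i+1}$, then (\ref{eq:away}) gives
\[
\Phi(A_{i-1},\psi A_i)=\psi_*\Phi(A_{i-1},A_i),\qquad
\Phi(\psi A_i,A_{i+1})=\Phi(A_i,A_{i+1})\psi_*^{-1}.
\]
So replacing $A_i$ by $\psi A_i$ changes the composite at most by a conjugation.
Choose neighborhoods of the arms so that consecutive ones are disjoint, and apply
the isotopies of Lemma \ref{lem:thin} one at a time. We may now assume that
$A_0,\dots,A_{n-1}$ are pairwise disjoint. Extend their union to a complete arm
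$X$. By Lemma \ref{lem:indep}, $\Phi(A_i,A_{i+1})=F_{A_{i+1},X}^{-1}F_{A_i,X}$
for every $i$, and the composite telescopes to the identity.

Diffeomorphisms which fix $B$ pointwise commute with $\Phi$, so they act on the
colimit of the system. We must show that $f$ acts trivially. This is clear for a
diffeomorphism which is the identity on $B\cup A$ for some complete arm $A$. A
ball disjoint from $B\cup K$ can be shrunk and moved off a given arm, so it
misses some complete arm. This settles the case where $f$ is supported in such a
ball.

Next, let $f_t$ be an isotopy relative to $B$, generated by a vector field $v_t$
tangent to $K$. Choose disjoint complete arms $A,A'$, and a function $\chi$ equal
to $1$ near $A$ and to $0$ near $A'$. The flow $g_t$ of $\chi v_t$ is the
identity on $B\cup A'$. For small $t$, the map $g_t^{-1}f_t$ is the identity on
$B\cup A$. Both act trivially, and so does $f_t$. The same argument, started at
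any other time, shows that the action of $f_t$ is locally constant in $t$, and
hence trivial.
\end{proof}

We now pass from arms to arbitrary splittings. A \emph{chart} is an
orientation-preserving embedding $N:D^3\to S^3$ with $N(0)=z$, such that
$N^{-1}(K)$ is the vertical axis, oriented upwards. A splitting $U$ is
\emph{adapted} to $N$ if $N^{-1}(U)$ is the upper half-ball.

Inside a chart, let $Q$ be a small ball around a segment of the positive vertical
axis, joined to the horizontal plane by a thin tube along the half-plane
$\{y=0,\ x>0\}$. For every adapted splitting, $Q$ is a complete arm on $V$, with
base disk a thin neighborhood of a segment of the positive $x$-axis. Attaching
it is a stabilization of type II. The short arc of $K$ from $z$ to $Q$ has a
bridge disk in the same half-plane. Take for $B$ a regular neighborhood of this
disk in $\overline{U\setminus Q}$. Then
\[
\overline{U\setminus Q}=B\cup A_U,
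\]
where $A_U$ is a complete arm with one foot. Choose $\ell$ so that the negative
$x$-axis runs from $z$ to this foot inside $R$. The objects $Q,B,\ell$ do not
depend on $U$. Attaching $Q$ gives an isomorphism $\rho_U:H(U)\to H(A_U)$, and we
define
\[
\Psi^N(U,U')=\rho_{U'}^{-1}\,\Phi(A_U,A_{U'})\,\rho_U .
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
The maps $\Psi^N$ form a transitive system on the splittings adapted to $N$. By
Proposition \ref{prop:arms}, $\Psi^N(U,fU)=f_*$ if $f$ is isotopic to the
identity relative to the image of $N$, or is supported in a ball disjoint from
that image and from $K$.

Let $\mathcal D$ be the identity component of $\mathrm{Diff}(S^3,K,z)$. Suppose
that $f_t$ is a path in $\mathcal D$ from the identity to $f$, and that $U$ and
$fU$ are both adapted to $N$. The space of all charts, and the subspace of charts
to which $fU$ is adapted, both have the homotopy type of the circle of rotations
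about $K$. So the path $f_t\circ N$ is homotopic, relative to its ends, into this
subspace. By isotopy extension, $f=gf'$, where $g$ is isotopic to the identity
through maps preserving $fU$, and $f'$ is isotopic to the identity relative to
the image of $N$. Since $g_*=\mathrm{id}$ by Proposition \ref{prop:cont}, we
again have $\Psi^N(U,fU)=f_*$.

Every splitting is moved to an adapted one by some element of $\mathcal D$.
Therefore $\Psi^N$ extends uniquely to a transitive system $\Psi$ on all
splittings such that $\Psi(U,fU)=f_*$ for $f\in\mathcal D$. This identity shows
that $\Psi$ is invariant under $\mathcal D$. As $\mathcal D$ acts transitively on
charts, $\Psi$ does not depend on $N$. This proves (1). It also proves (2), since
we may choose a chart which misses a given ball.

For (3), let $\tau$ be any tether. Choose an adapted chart which misses the ball
of the stabilization and meets $\tau$ in the negative $x$-axis. Then $A'=A_{U'}$
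is a stabilization of $A=A_U$. Choose a complete arm $A_1$ disjoint from $A$, and
a complete arm $X=A\sqcup A_1\sqcup E$. We can take $A_1$ and $E$ to miss the
ball, because adding the ball to $A$ does not change its isotopy class. Put
$X'=A'\sqcup A_1\sqcup E$, and choose all curves other than $\alpha_0,\beta_0$ to
miss $D\cup\tau$.

When we stabilize the splitting to which an arm is attached, the top class in
(\ref{eq:F}) is externally multiplied by $1_{\beta_0}$, or by $1_{\alpha_0}$ for
an arm on $V$. When we stabilize the attached arm instead, $\gamma$ acquires
$\alpha_0$, the system $\beta'$ acquires $\beta_0$, and the top class becomes
$\Theta\times c$. Proposition \ref{prop:package}(2) therefore gives
\[
\rho_{U'}s_\tau=s_\tau\rho_U,\qquad
F_{A',X'}s_\tau=s_\tau F_{A,X},\qquad
F_{A_1,X'}=s_\tau F_{A_1,X}.
\]
The last two equations show that $\Phi(A',A_1)s_\tau=\Phi(A,A_1)$, that is,
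$\Phi(A,A')=s_\tau$. By the first equation, $\Psi(U,U')=s_\tau$.
\end{proof}

\section{Equivariant Heegaard Floer cohomology as a strong Heegaard invariant}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The diagram $\mathcal E$ and a bridge diagram of $K$ on a sphere give two
splittings of $(K,z)$, and $\Psi$ is an isomorphism between their modules.
\end{proof}

Recall from \cite[Section 2]{JTZ} that a weak Heegaard invariant assigns
isomorphisms to $\alpha$- and $\beta$-equivalences, stabilizations,
destabilizations, and diffeomorphisms of isotopy diagrams. It is \emph{strong} if
it satisfies the four axioms checked below.

\begin{prop}\label{prop:strong}
On knot Heegaard diagrams, $\HFz$ is a strong Heegaard invariant.
\end{prop}

\begin{proof}
To a diagram we assign the module $H(U)$ of its splitting. The maps of
equivalences are the identifications which define $H(U)$. A diffeomorphism $f$
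is sent to $f_*$, a stabilization to $s_\tau$, and a destabilization to
$s_\tau^{-1}$. By Theorem \ref{thm:C}(3), $s_\tau$ does not depend on $\tau$.

\emph{Functoriality.} The maps of equivalences and of diffeomorphisms are
compatible with composition, and destabilization is inverse to stabilization, by
construction.

\emph{Continuity.} A diffeomorphism isotopic to the identity of the surface acts
trivially, by Proposition \ref{prop:cont}.

\emph{Commutativity.} A distinguished rectangle with two diffeomorphisms as
opposite sides commutes by transport of structure. The other distinguished
rectangles consist of equivalences and stabilizations. Their four diagrams can be
realized as diagrams of one based knot. Every side is then a map $\Psi$, and the
rectangle commutes by Theorem \ref{thm:C}(1).

\emph{Handleswap invariance.} A simple handleswap is a triangle formed by an
$\alpha$-equivalence, a $\beta$-equivalence, and a diffeomorphism. The
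diffeomorphism is supported in a genus two summand which represents $S^3$ and
contains no basepoint. It preserves both handlebodies, so it extends to a
diffeomorphism of $S^3$ which preserves $U$ and is supported in a ball disjoint
from $K$. By Theorem \ref{thm:C}(2), it acts on $H(U)$ as
$\Psi(U,U)=\mathrm{id}$.
\end{proof}

\begin{rem*}
In \cite[Section 3]{K2}, a stabilization of type II is made at the second
basepoint before the diagram is lifted. The proof above applies equally to that
version, and by Theorem \ref{thm:C} the maps $\Psi$ identify the two strong
Heegaard invariants.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:B}]
It remains to compare the two functors. By definition, $\HFz^{knot}(K,z)$ is the
colimit over the embedded knot Heegaard diagrams of $(K,z)$, along the maps of
equivalences, stabilizations, and diffeomorphisms isotopic to the identity. All
of these are maps $\Psi$. So $\HFz^{knot}(K,z)$ is the colimit of $\Psi$ over all
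splittings, compatibly with diffeomorphisms. It follows that $\HFz^{knot}$ has
the following properties, which $\HFz^{bridge}$ has by its construction.
\begin{itemize}
\item Isotopic diffeomorphisms of $(S^3,K,z)$ act in the same way.
\item Each splitting $U$ of genus zero identifies the value of the functor with
$H(U)$, and a diffeomorphism $f$ which preserves $U$ then acts as $f_*$.
\end{itemize}
Fix a splitting $U_0$ of genus zero, and let $U_{n+1}$ be a stabilization of
$U_n$ of type II. The identifications with $H(U_n)$ give an isomorphism
\[
\eta_n:\HFz^{bridge}(K,z)\to\HFz^{knot}(K,z).
\]

Any two splittings of $(K,z)$ of genus zero are related by based isotopies and
(de)stabilizations of type II. This is the fact on which the definition of
$\HFz^{bridge}$ rests; see \cite[Section 3]{K1}, and compare
\cite[Theorem 2.2]{Zu}. A stabilization of type II is unique up to based isotopy,
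since it slides along a bridge from one end to the other. Hence, for any
automorphism $f$ of $(K,z)$, the splitting $fU_n$ is isotopic to $U_n$ for all
large $n$. For such $n$, the map $f$ is isotopic to one which preserves $U_n$,
and so $\eta_n$ commutes with $f$.

The module $\HFz(\Sigma(K))$ is finitely generated and has rank one over
$\F[\theta]$ \cite[Proposition 6.3]{HLS}. It is thus the sum of $\F[\theta]$ and
a finite module, and it has only finitely many automorphisms. Therefore some
isomorphism $\eta$ equals $\eta_n$ for infinitely many $n$, and this $\eta$
commutes with every automorphism of $(K,z)$. Since $\mathrm{Knot}_*$ is a
groupoid, choosing such an $\eta$ for one object in each isomorphism class and
transporting it to the others gives an invertible natural transformation
$\HFz^{bridge}\to\HFz^{knot}$.
\end{proof}

\end{document}
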